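# Resonance Positions and Onset of Binding in a Bose Gas with Anisotropic Spin-Orbit Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate all threshold resonances of two spin-1/2 bosons with contact interactions and an anisotropic spin-orbit coupling (SOC) that has one strongest axis. Their positions are explicit quadratures for arbitrary SOC strengths. Only one of the three known zero-momentum resonances is s-wave, and the other two are p-wave. For spin-independent interactions, all three are preceded by a resonance at finite center-of-mass momentum whenever the weaker SOC strengths are below 0.94 times the strongest. When they are at most one tenth of the strongest, we prove a necessary and sufficient condition for a dimer to exist at any momentum. For all anisotropies, a comparison with fermions gives two-sided bounds on the onset of binding.

*Introduction.* Scattering resonances are the main tool for controlling the interaction between ultracold atoms. They can be produced by a magnetic field [1] or by confinement [2]. Synthetic SOC [3,4] offers another route, because it changes both the collision threshold and the spin of the colliding atoms. A Raman-induced shift of a resonance has been observed for fermions [5].

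Vyasanakere and Shenoy showed that a generic SOC moves the onset of fermion binding to negative scattering length [6]. Bosons with Rashba or Weyl SOC can bind under arbitrarily weak attraction [7]. Gu and Yin [8] treated bosons with general anisotropy and found three resonances at zero center-of-mass momentum. They gave closed forms when two SOC strengths coincide, and numerical results otherwise.

Two atoms in the same dispersion minimum collide at nonzero total momentum. For two-dimensional SOC, Ozawa and Baym [9] obtained the threshold $t$ matrix for this collision and for atoms in opposite minima, with entries evaluated numerically. They found resonances of the same-minimum amplitude, including one at negative scattering length. Gu, Xiong, and Yin [10] found finite-momentum resonances for one-dimensional Raman SOC. The existence of such resonances is therefore known. To our knowledge, neither their order nor their relation to the onset of binding has been proved.

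In this work we obtain four results. First, we reduce the zero-momentum problem to one elliptic integral, valid at every binding energy and anisotropy. Second, we evaluate all six threshold resonances and identify their partial waves. Third, we prove which resonance comes first for all but nearly degenerate SOC, and show that the order reverses exactly once when the two weaker strengths are equal. Fourth, we minimize over all center-of-mass momenta, exactly for weak transverse SOC and within explicit bounds in general.

*Model.* We use the zero-range model of Ref. [8] with $\hbar=m=1$. One atom has Hamiltonian $p^2/2+\Lambda\mathbf p\cdot\boldsymbol\sigma$, where $\Lambda=\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)$. We label the axes and choose the momentum unit so that
$$0\le\lambda_2\le\lambda_1<\lambda_3=1,\qquad \lambda_1>0 .$$
Let $\mathbf e$ be the unit vector along axis 3, and let $\perp$ denote components transverse to it. The dispersion has two minima, or valleys, at $\mathbf p=\pm\mathbf e$, with spins $\downarrow$ and $\uparrow$ respectively. The two-atom threshold is $-1$, and a *dimer* means a bound state below this energy.

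Consider atoms with momenta $\mathbf q\pm\mathbf k$ at energy $-\kappa^2$, with $\kappa\ge1$. We use the singlet $|s\rangle$ and the Cartesian triplet states $|\alpha\rangle=\sigma^{(1)}_\alpha|s\rangle$, $\alpha=1,2,3$. The free Hamiltonian minus the energy is
$$H=\begin{pmatrix}\xi&\mathbf u^T\\ \mathbf u&\xi+\mathbf b\cdot\mathbf S\end{pmatrix},\tag{1}$$
where $\xi=k^2+q^2+\kappa^2$, $\mathbf u=2\Lambda\mathbf k$, $\mathbf b=2\Lambda\mathbf q$, and $\mathbf S$ is the total spin. We also write $|+\rangle=|\uparrow\uparrow\rangle$ and $|-\rangle=|\downarrow\downarrow\rangle$.

Bosons interact in the triplet states, with scattering lengths $\hat a=\mathrm{diag}(a_1,a_2,a_3)$. The states $Q_1,Q_2,Q_3$ of Ref. [8] are the Cartesian states along $x,y,z$, with scattering lengths $a,a,a'$. Let $T$ be the triplet block of $H^{-1}$, and define
$$F(\mathbf q,\kappa)=\int_k\Big(\frac1{k^2}-T\Big),\qquad \int_k\equiv\int\frac{d^3k}{2\pi^2}.\tag{2}$$
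The $t$ matrix is $4\pi(\hat a^{-1}-F)^{-1}$, and its poles are the bound states.

The matrix $F$ increases strictly and without bound with $\kappa$. Hence the number of dimers of momentum $2\mathbf q$ equals the number of negative eigenvalues of $F(\mathbf q)-\hat a^{-1}$, where $F(\mathbf q)\equiv F(\mathbf q,1)$. Atoms at threshold have $\mathbf q=0$ (intervalley) or $\mathbf q=\pm\mathbf e$ (intravalley). A threshold resonance is a zero of $\det[F(\mathbf q)-\hat a^{-1}]$ at one of these momenta.

*Two-body bound states.* At $\mathbf q=0$ the matrix $F$ is diagonal. The dimer in channel $\alpha$ satisfies $1/a_\alpha=F_\alpha(\kappa)$, where (Appendix A)
$$F_\alpha(\kappa)=\kappa-\lambda_\alpha^2\int_\kappa^\infty\frac{t^2(t-\kappa)\,dt}{(t^2-\lambda_\alpha^2)\sqrt{\prod_\beta(t^2-\lambda_\beta^2)}}.\tag{3}$$
The Rashba and Weyl equations of Ref. [8] are limiting cases. The three zero-momentum resonances lie at $1/a_\alpha=F_\alpha\equiv F_\alpha(1)$. Equation (3) shows directly that $F_3<F_1\le F_2$.

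*Intervalley and intravalley resonances.* At threshold the SOC strengths enter only through
$$\Phi(x)=\frac1x\Big(\frac1{y_1y_2}-1\Big),\qquad \Psi(x)=\frac{\lambda_1^2/y_1-\lambda_2^2/y_2}{y_1+y_2},\tag{4}$$
where $y_j=\sqrt{1-\lambda_j^2x}$. All $x$ integrals below run over $(0,1)$. The lowest intervalley resonance is at
$$F_3=-\int\Phi\rho\,dx,\qquad \rho(x)=\frac{\sqrt x}{2(1+\sqrt x)\sqrt{1-x}}.\tag{5}$$

The intravalley matrix $M=F(\mathbf e)$ does not couple $|3\rangle$ to $|\pm\rangle$. Its entries are (Appendix B)
$$\begin{aligned}M_{--}&=-\int\Phi\rho_0\,dx,& |M_{+-}|&=\int\Psi\rho_1\,dx,\\ M_{++}&=2-\int\Phi\rho_2\,dx,& M_{33}&=1-\int\Phi\rho_3\,dx.\end{aligned}\tag{6}$$
The weights are complete elliptic integrals that do not depend on the SOC:
$$\rho_j(x)=\frac{\sqrt x}{4\pi}\int_0^{\pi/2}\frac{(z+4)^2(z^2+4)}{G^{3/2}}\,w_j\,d\vartheta .\tag{7}$$
Here $z=4(1/x-1)\sin^2\vartheta$, $G=4+(1-x)z(z+4)$, and
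$$w_j=\Big(\frac z{z+4}\Big)^j\ \ (j=0,1,2),\qquad w_3=\frac{2z^2[4-x(z+4)]}{(z+4)(z^2+4)}.$$
The lowest eigenvalue of $M$ is
$$M_*=\frac{M_{++}+M_{--}}2-\sqrt{\frac{(M_{++}-M_{--})^2}4+|M_{+-}|^2}.\tag{8}$$

From now on we take $a_1=a_2=a$ and $a_3=a'$. Table I lists all six resonances. We call a resonance $\ell$-wave if its coupling to the incoming atoms starts at order $\ell$ in their relative momentum, measured from threshold. The appearance of higher partial waves for dressed atoms is known [11].

**Table I.** Threshold resonances. If $\lambda_2=0$, the state at $F_2$ decouples from the incoming atoms.

| Total momentum | Position | Partial wave |
|---|---|---|
| $0$ | $1/a'=F_3$ | s |
| $0$ | $1/a=F_1$ and $1/a=F_2$ | p |
| $\pm2\mathbf e$ | $1/a=M_*$ | s |
| $\pm2\mathbf e$ | $1/a=M_{++}+M_{--}-M_*$ | s if $\lambda_1\ne\lambda_2$, d otherwise |
| $\pm2\mathbf e$ | $1/a'=M_{33}$ | d |

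Rescale the coordinates so that the valleys are isotropic, and put $\eta=\sqrt{(1-\lambda_1^2)(1-\lambda_2^2)}$. The dressed scattering lengths are then
$$\frac1{a_{\rm inter}}=\eta\Big(\frac1{a'}-F_3\Big),\qquad \frac1{a_{\rm intra}}=\eta\Big(\frac1a-M_{--}-\frac{|M_{+-}|^2}{1/a-M_{++}}\Big).\tag{9}$$
The resonances at $F_1$ and $F_2$ are not poles of these expressions. Their binding energies vanish linearly in the detuning. Near $F_3$ the binding energy is instead $1/a_{\rm inter}^2$ to leading order.

*Order of the resonances.* There is a number $\gamma_*$, with $0.9<\gamma_*<0.99$, such that (Appendix C)
$$M_*<F_3<0\qquad\text{whenever }\lambda_1^2<\gamma_* .\tag{10}$$
For $\lambda_1^2=\lambda_2^2=\gamma$, the two positions cross only at $\gamma_*$, and $F_3<M_*$ for $\gamma>\gamma_*$. The order also reverses as $\lambda_1\to1$ at fixed $\lambda_2$.

Thus, if $a=a'$ and $\lambda_1\le0.94$, stable dimers already exist before $1/a$ reaches any zero-momentum resonance. With $\bar\gamma=(\lambda_1^2+\lambda_2^2)/2$, the limiting forms are
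$$\begin{aligned}M_*&\simeq-\bar\gamma,& F_3&\simeq-\Big(2-\frac\pi2\Big)\bar\gamma&&(\lambda_1\to0),\\ M_*&\simeq\ln(1-\gamma),& F_3&\simeq-\frac{\pi}{4\sqrt{1-\gamma}}&&(\lambda_1^2=\lambda_2^2=\gamma\to1).\end{aligned}\tag{11}$$

The difference is large. For $\lambda_1=\lambda_2=1/2$, the first zero-momentum resonance is at $a\approx-7.6$. Since $\int\rho_0\,dx=1$ and $1/4\le\Phi\le1/3$, the intravalley resonance lies in $-4\le a\le-3$.

*Fermion bound state with SOC.* Fermions interact in the singlet state. Let $F_s(\kappa)$ be the singlet analogue of Eq. (2) at $\mathbf q=0$. Put $\gamma_\varphi=\lambda_1^2\cos^2\varphi+\lambda_2^2\sin^2\varphi$, and let $\langle\cdot\rangle_\varphi$ denote the average over $\varphi$. Then (Appendix A)
$$F_s(\kappa)=\sum_\alpha F_\alpha(\kappa)-2\kappa,\qquad F_s\equiv F_s(1)=-\frac\pi2\Big\langle\frac{\gamma_\varphi}{\sqrt{1-\gamma_\varphi}}\Big\rangle_\varphi .\tag{12}$$
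The three zero-momentum boson resonances therefore determine the fermion resonance. The latter in turn bounds the boson problem at every momentum (Appendix D):
$$F(\mathbf q)\ge F_s\qquad\text{for all }\mathbf q .\tag{13}$$

*Onset of binding.* A dimer could first appear at a momentum that threshold atoms do not have. For $a=a'$, let $1/a_c$ be the infimum of the values of $1/a$ at which any dimer exists. Equation (13) gives, for every anisotropy,
$$F_s\le 1/a_c\le\min(M_*,F_3)<0 .\tag{14}$$

For $\lambda_1\le1/10$ and arbitrary $a,a'$, we have the exact criterion (Appendix E)
$$\text{a dimer exists at some momentum}\iff \frac1a>M_*\ \text{ or }\ \frac1{a'}>F_3 .\tag{15}$$
The dimer-free region is thus a quadrant bounded by two s-wave resonances. For $a=a'$ we get $1/a_c=M_*$, and the first dimer appears exactly at total momentum $\pm2\mathbf e$.

Some restriction on the anisotropy is necessary. Near the Weyl point there are values of $a$ and $a'$ for which dimers exist although none exists at $\mathbf q=0,\pm\mathbf e$ (Appendix E).

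*Discussion and conclusion.* The zero-momentum resonance positions of Ref. [8] are correct, but they do not by themselves describe the gas. Atoms in a plane-wave condensate occupy one valley and probe only the intravalley resonances. Atoms in a stripe condensate also probe the intervalley ones, of which only $F_3$ changes the scattering length.

In summary, we have given all threshold resonances for arbitrary anisotropy, together with their partial waves. We have proved their order over nearly the whole parameter range, and found the exact binding region for weak transverse SOC. The constant $1/10$ comes from our estimates and is not optimal. For $a=a'$ and larger $\lambda_1$ we have proved only Eq. (14). Whether its upper bound is always attained remains open.

## Appendix A: Bound-state equations at zero momentum

Put $N=\xi+\mathbf b\cdot\mathbf S$. Block inversion of Eq. (1) gives the singlet element $g$ and the triplet block $T$ of $H^{-1}$:
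$$g=\frac1{\xi-\mathbf u^TN^{-1}\mathbf u},\qquad T=N^{-1}+g\,N^{-1}\mathbf u\mathbf u^TN^{-1}.\tag{A1}$$
At $\mathbf q=0$ these become $g=\xi/(\xi^2-u^2)$ and
$$T_{\alpha\alpha}=\frac1\xi+\frac{u_\alpha^2}{\xi(\xi^2-u^2)}.$$
The off-diagonal elements integrate to zero, and $\int_k(k^{-2}-\xi^{-1})=\kappa$.

Write $\mathbf k=k\mathbf n$, $\Delta=|\Lambda\mathbf n|$, and $\nu=\sqrt{\kappa^2-\Delta^2}$. Then
$$\frac2\pi\int_0^\infty\frac{4k^4\,dk}{\xi(\xi^2-4k^2\Delta^2)}=\frac1\nu+\frac1{\kappa+\nu}=3\int_\kappa^\infty\frac{t^2(t-\kappa)\,dt}{(t^2-\Delta^2)^{5/2}}.\tag{A2}$$
The first equality follows by residues and the second by direct integration. Evaluating the Gaussian integral of $k_\alpha^2\exp[-\mathbf k\cdot(t^2-\Lambda^2)\mathbf k]$ in both spherical and Cartesian coordinates gives
$$\Big\langle\frac{3n_\alpha^2}{(t^2-\Delta^2)^{5/2}}\Big\rangle_{\mathbf n}=\frac1{(t^2-\lambda_\alpha^2)\sqrt{\prod_\beta(t^2-\lambda_\beta^2)}}.$$
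Together these prove Eq. (3).

Equation (5) follows on substituting $x=t^{-2}$ and using $\int_1^\infty(t-1)(t^2-1)^{-3/2}dt=1$. Its weight satisfies $\int\rho\,dx=2-\pi/2$.

Differentiating Eq. (3) shows that $F_1'(1)$ and $F_2'(1)$ are finite, while $F_3'(\kappa)\simeq1/(\eta\sqrt{\kappa^2-1})$. This gives the stated laws for the binding energy $\kappa^2-1$.

The identity $g-1/\xi=\sum_\alpha(T_{\alpha\alpha}-1/\xi)$ gives the sum rule in Eq. (12). Equation (A2) then yields $F_s(\kappa)=\langle2\nu-\kappa^2/\nu\rangle_{\mathbf n}$. At threshold $\nu=\sin\theta\sqrt{1-\gamma_\varphi}$, and the polar integral gives the second part of Eq. (12).

## Appendix B: Intravalley matrix and partial waves

Take $\mathbf q=\mathbf e$ and $\kappa=1$, and write $z=k^2$ and $c=\cos\theta$. Then $\xi=z+2$, and $N$ equals $z$, $\xi$, $z+4$ on $|-\rangle$, $|3\rangle$, $|+\rangle$. Equation (A1) gives
$$g=\frac{g_0}{1-\gamma_\varphi x},\qquad g_0=\frac{\xi}{\xi^2-4zc^2},\qquad x=\frac{4\xi g_0(1-c^2)}{z+4}.$$
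The elements of $T$ between $|3\rangle$ and $|\pm\rangle$ are odd in $\mathbf k_\perp$ and drop out. The azimuthal averages are
$$\Big\langle\frac{\gamma_\varphi}{1-\gamma_\varphi x}\Big\rangle_\varphi=\Phi,\qquad\Big\langle\frac{\lambda_1^2\cos^2\varphi-\lambda_2^2\sin^2\varphi}{1-\gamma_\varphi x}\Big\rangle_\varphi=\Psi.\tag{B1}$$
Since $T_{--}=1/z+gu_\perp^2/(2z^2)$, we obtain
$$M_{--}=-\frac2\pi\int_0^\infty dk\int_{-1}^1dc\,(1-c^2)\,g_0\,\Phi(x).\tag{B2}$$
The total weight in this integral is $\int_{-1}^1(1-c^2)(2-c^2)^{-1/2}dc=1$.

We now replace $c$ by $x$, using
$$c^2=\frac{\xi^2[4-x(z+4)]}{4G},\qquad\frac{\partial c^2}{\partial x}=-\frac{\xi^2(z+4)(z^2+4)}{4G^2}.$$
The measure in Eq. (B2) becomes
$$\frac{x\,(z+4)^2(z^2+4)}{4\pi G^{3/2}\sqrt{4-x(z+4)}}\,dk\,dx,\qquad z\le z_m\equiv4(1/x-1).$$
Setting $z=z_m\sin^2\vartheta$ gives $\rho_0$, and $\int\rho_0\,dx=1$.

By Eq. (A1), $M_{+-}$ and $M_{++}$ carry one and two further factors $z/(z+4)$. For $M_{33}$ we use $T_{33}=g_0+(g-g_0)u_3^2/\xi^2$. The ratio of the last term to $gu_\perp^2/(2z^2)$ is $8z^2c^2g_0/[\xi(z+4)]=w_3$. The remaining terms are $\int_k[k^{-2}-(z+4)^{-1}]=2$ and $\int_k(k^{-2}-g_0)=1$. This proves Eq. (6).

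All the $w_j$ are at most 1. For $w_3$ this follows from $(z+4)(z^2+4)-8z^2=z(z-2)^2+16>0$. Hence $M_{33}>1+M_{--}$ and $M_{++}>M_{--}$, so $M_*$ is the lowest eigenvalue. Moreover, $M_{+-}=0$ exactly when $\lambda_1=\lambda_2$.

The on-shell amplitude is the $t$ matrix taken between products of lower-branch spinors. At $\mathbf q=0$ this product is $(|s\rangle-\sum_\alpha u_\alpha|\alpha\rangle/u)/\sqrt2$. Near $\mathbf k=\pm\mathbf e$, its overlap with $|3\rangle$ tends to a nonzero constant. Its overlaps with $|1\rangle$ and $|2\rangle$ are proportional to $\lambda_1k_1$ and $\lambda_2k_2$.

At $\mathbf q=\mathbf e$, put $\zeta=(\lambda_1k_1-i\lambda_2k_2)/2$. Up to normalization, the two spinors are $|\downarrow\rangle\mp\zeta(1\pm k_3)^{-1}|\uparrow\rangle+O(k^3)$. Their product has leading overlaps $1$, $\sqrt2\,k_3\zeta$, and $-\zeta^2$ with $|-\rangle$, $|3\rangle$, and $|+\rangle$. If $M_{+-}\ne0$, both eigenvectors of the $\pm$ block contain $|-\rangle$. This proves Table I.

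Equation (9) consists of the $33$ and $--$ elements of the $t$ matrix. The factor $\eta$ is the Jacobian that removes the transverse effective masses $1/(1-\lambda_j^2)$.

## Appendix C: Order of the resonance positions

For $0\le z\le z_m$ we have
$$z^2+4\le G\le\min\{(z+2)^2,\ (2-x)(z^2+4)\}.$$
Using also $8(z+2)\le(z+4)^2\le16/x^2$ in Eq. (7), we obtain
$$x^2\le\frac{\sqrt x}{2-x}\le\rho_0(x)\le x^{-3/2}.\tag{C1}$$

We first show that $\rho_0-\rho$ changes sign exactly once. For $0<r=\sqrt x\le0.95$,
$$4(1+r)^2(1-r^2)-(2-r^2)^2=r(8+4r-8r^2-5r^3)>0,$$
because the cubic is concave and positive at both endpoints. Hence $\rho_0>\rho$ on $(0,0.9]$.

On $[0.9,1)$, the function $\rho/\sqrt x$ increases to infinity, while $\rho_0/\sqrt x$ decreases. To see the latter, take the logarithmic derivative of the integrand of $\rho_0$ with respect to $\ln z_m$, at fixed $\vartheta$. It equals
$$\frac{2z}{z+4}+\frac{2z^2}{z^2+4}-\frac32\Big(1-\frac4G\Big)\Big(1+x+\frac z{z+4}\Big)\ \ge\ z\Big[\frac x2-\frac{3(1-x)}x\Big]>0 .$$
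We used $z+4\le4/x$ and $1-4/G\le(1-x)z(z+4)/4$. There is thus a single sign change, at a point $x_0$.

Define $D(\gamma)=\int(\rho_0-\rho)(1-\gamma x)^{-1}dx$. Then
$$\frac d{d\gamma}\big[(1-\gamma x_0)D\big]=\int\frac{(\rho_0-\rho)(x-x_0)}{(1-\gamma x)^2}\,dx<0,$$
so $D$ has at most one zero.

For $\lambda_1^2=\lambda_2^2=\gamma$, we have $\gamma D=|M_{--}|-|F_3|$. In this case Eq. (5) reduces to the result of Ref. [8],
$$|F_3|=\frac\gamma{1-\gamma}-\frac{\sqrt\gamma\,(\pi\sqrt\gamma/2-\arcsin\sqrt\gamma)}{(1-\gamma)^{3/2}}.$$
Also $|M_{--}|=\gamma+\gamma^2\int x\rho_0(1-\gamma x)^{-1}dx$, so Eq. (C1) gives
$$\gamma-\frac{\ln(1-\gamma)+\gamma+\gamma^2/2+\gamma^3/3}{\gamma^2}\le|M_{--}|\le\gamma+2\gamma^{3/2}\operatorname{artanh}\sqrt\gamma .$$
At $\gamma=0.9$ we find $|M_{--}|>1.83$ and $|F_3|<1.77$. At $\gamma=0.99$ we find $|M_{--}|<6.9$ and $|F_3|>7.1$. The zero $\gamma_*$ therefore exists and lies between these values.

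For general strengths, Eq. (B1) gives $F_3-M_{--}=\langle\gamma_\varphi D(\gamma_\varphi)\rangle_\varphi$. This is positive for $\lambda_1^2<\gamma_*$. Since $M_*\le M_{--}$, Eq. (10) follows. For $\lambda_1=\lambda_2$ we have $M_*=M_{--}$, so the crossing is unique.

As $\lambda_1\to1$ at fixed $\lambda_2$, $\Phi$ develops a singularity $(1-x)^{-1/2}$. Equation (5) then diverges, while Eq. (6) stays bounded by Eq. (C1) and $\Psi\le\Phi$. Finally, Eq. (11) follows from the total weights, the closed form for $F_3$, and $\rho_0=1+O(1-x)$.

## Appendix D: Comparison with fermions

We adapt the usual Cauchy–Schwarz argument for pairing of time-reversed states. Put $K(\mathbf p)=\exp[-t(p^2/2+\Lambda\mathbf p\cdot\boldsymbol\sigma+1/2)]$. At threshold,
$$H^{-1}=\int_0^\infty dt\,K(\mathbf q+\mathbf k)\otimes K(\mathbf q-\mathbf k).$$
A unit triplet vector is $|v\rangle=W^{(1)}|s\rangle$, with $W=\mathbf v\cdot\boldsymbol\sigma$ and $\operatorname{tr}W^\dagger W=2$. Using $\boldsymbol\sigma^{(2)}|s\rangle=-\boldsymbol\sigma^{(1)}|s\rangle$, we find
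$$\begin{aligned}\langle v|K\otimes K|v\rangle&=\tfrac12\operatorname{tr}[W^\dagger K(\mathbf k+\mathbf q)WK(\mathbf k-\mathbf q)]\\&\le\tfrac14\operatorname{tr}[WW^\dagger K(\mathbf k+\mathbf q)^2]+\tfrac14\operatorname{tr}[W^\dagger WK(\mathbf k-\mathbf q)^2].\end{aligned}$$
The matrix $K(\mathbf p)^2+K(-\mathbf p)^2$ is a scalar. The right side therefore integrates to $\frac12\int_k\operatorname{tr}K(\mathbf k)^2$, which is the singlet value at $\mathbf q=0$.

Subtracting from $\int_ke^{-tk^2}$ and integrating over $t$ gives Eq. (13). The integrations can be interchanged. Indeed, the singlet and triplet blocks are even in $\mathbf k$, so the subtracted integrand is $O(t\,e^{-tk^2/2})$ for $t\le1$.

## Appendix E: Derivation of the binding criterion

Let $\epsilon=\lambda_1\le1/10$, $\kappa=1$, and $B=\mathrm{diag}(M_*,M_*,F_3)$. Sufficiency in Eq. (15) follows from $\mathbf q=\mathbf e$ and $\mathbf q=0$. For necessity we must show that
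$$\mu(\mathbf q,v)\equiv v^\dagger[F(\mathbf q)-B]v\ge0$$
for every $\mathbf q$ and every unit triplet vector $v$.

This holds at $\mathbf q=0,\pm\mathbf e$, by Eq. (10) and $M_{33}>1+M_{--}>0$. Also $\min_v\mu=0$ at these momenta. We show that $\mu$ attains its global minimum and cannot do so anywhere else.

**Preliminary bounds.** Write $H=H_0+V$, where $H_0$ has $\lambda_1=\lambda_2=0$. On the parallel block $P=\{|+\rangle,|-\rangle\}$ and the antiparallel block $A=\{|3\rangle,|s\rangle\}$, the eigenvalues of $H_0$ are, respectively,
$$h_\pm=k^2+|\mathbf q\pm\mathbf e|^2,\qquad h'_\pm=|\mathbf k\pm\mathbf e|^2+q^2 .$$
Put $g_0=\langle3|H_0^{-1}|3\rangle=(1/h'_++1/h'_-)/2\ge1/\xi$. The operator $V$ only connects $P$ with $A$, and its norm is at most $2\epsilon\sqrt{k_\perp^2+q_\perp^2}$.

The inequality $|\mathbf p+\mathbf e||\mathbf p-\mathbf e|\ge2p_\perp$, applied to each atom, gives $\pm V\le\epsilon H_0$. For $\psi=H^{-1}v$ it follows that
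$$\psi^\dagger H_0\psi\le\frac{v^\dagger H_0^{-1}v}{(1-\epsilon)^2}.\tag{E1}$$
The variational principle for $v^\dagger H^{-1}v$ also gives
$$|\psi|\ge v^\dagger H^{-1}v\ge\max\{|v_-|^2/h_-,\ |v_3|^2g_0\}.\tag{E2}$$

We write $\|f\|^2=\int_k|f|^2$. All the integrals below follow from
$$\int_k\frac1{(k^2+m^2)(|\mathbf k-\mathbf c|^2+n^2)}=\frac1c\arctan\frac c{m+n},\qquad\int_k\frac1{k^2(|\mathbf k-\mathbf c|^2+n^2)^2}=\frac1{2n(c^2+n^2)}.$$

**Location of a minimum.** Without transverse SOC, $F$ is $F_0=\mathrm{diag}(|\mathbf q-\mathbf e|,\,q,\,|\mathbf q+\mathbf e|)$ on $|-\rangle,|3\rangle,|+\rangle$. Now $H$ is the mean of $H_0$ and $H_0+2V$, and matrix inversion is convex. Applying Eqs. (12) and (13) to $H_0+2V$ gives
$$2F\ge F_0-\frac{2\pi\bar\gamma}{\sqrt{1-4\epsilon^2}}.$$
If $\mu\le0$, then $v^\dagger Fv\le F_3\le-(2-\pi/2)\bar\gamma$. Hence
$$v^\dagger F_0v\le\Big(\frac{2\pi}{\sqrt{0.96}}-4+\pi\Big)\frac1{100}<\frac1{18}.$$
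Thus $\mathbf q$ lies at a distance $d<1/18$ from one of $0,\pm\mathbf e$. The other two distances exceed $17/18$. The weight $\omega^2$ of $v$ outside the corresponding basis state is therefore less than $1/17$.

The function $F(\mathbf q)$ is continuous, because $H^{-1}\le H_0^{-1}/(1-\epsilon)$ and $T-k^{-2}=O(k^{-4})$. So $\mu$ attains its minimum. Suppose it does so with $d>0$. There $F$ is differentiable, and stationarity in $\mathbf q$ gives
$$\mathbf q\,\|\psi\|^2+\Lambda\int_k\psi^\dagger\mathbf S\psi=0 .\tag{E3}$$
Below we use $\beta=(\mathbf b_\perp\cdot\mathbf S)|3\rangle$, which lies in $P$ and satisfies $|\beta|\le0.2d$.

**Minimum near $\mathbf e$.** The case $-\mathbf e$ is equivalent by symmetry. The scalar product of Eq. (E3) with $\mathbf q-\mathbf e$ gives
$$d\|\psi\|^2\le\|\psi_A\|^2+2\|\psi_+\|^2+0.2\int_k|\psi_3||\psi_P| .\tag{E4}$$
By Eq. (E2), the left side is at least $(1-\omega^2)^2/2>0.44$.

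Put $h=h_-=k^2+d^2$. Since $h_+\ge h$ and $h'_\pm\ge h/3$, Eq. (E1) gives $|\psi_P|\le1.2/h$. The norm of $V$ is at most $0.2\sqrt h$. From $\psi_A=H_0^{-1}(v_A-V\psi_P)$ we get
$$\|\psi_A\|\le\frac\omega{\sqrt{2q}}+\frac{0.24}{\sqrt{q(1+q^2)}}<0.36 .$$
From $h_+\psi_+=v_+-(V\psi_A)_+$ and $h_+=h+4q_3$ we get
$$\|\psi_+\|\le\frac\omega{\sqrt{2|\mathbf q+\mathbf e|}}+\frac{0.2}{4\sqrt{q_3}}\|\psi_A\|<0.15 .$$
Finally, $\xi\psi_3=v_3-2k_3\psi_s-\beta^\dagger\psi_P$, so
$$\int_k|\psi_3||\psi_P|\le\frac{1.2\,\omega}{\sqrt{1+q^2}}+\frac{2.4\,\|\psi_A\|}{\sqrt6\,(1+q^2)^{3/4}}+\frac{0.144}{1+q^2}<0.51 .$$
The right side of Eq. (E4) is less than $0.28$, which is a contradiction.

**Minimum near $0$.** The scalar product of Eq. (E3) with $\mathbf q$ gives
$$d\|\psi\|^2\le\|\psi_P\|^2+\frac1d\Big|\operatorname{Re}\int_k\psi_3^*\beta^\dagger\psi_P\Big| .\tag{E5}$$
We have $1/4\le d\|g_0\|^2\le1/4+\pi d/8<0.28$. By Eq. (E2), the left side of Eq. (E5) exceeds $0.22$. Since $h_\pm\ge8\xi/9$, Eq. (E1) and $|\psi_3|^2\le g_0\,\psi^\dagger H_0\psi$ give $|\psi_3|\le1.12g_0$.

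Eliminating $\psi_s$ from $H\psi=v$ yields
$$\psi_P=R\,[v_P+(\mathbf r-\beta)\psi_3],\qquad\mathbf r=\frac{u_3\mathbf u_\perp}\xi,\qquad R=\Big(\xi+b_3S_3-\frac{\mathbf u_\perp\mathbf u_\perp^T}\xi\Big)^{-1}.$$
Here $r\le u_\perp\le0.1\xi$, so $0<R\le8/(7\xi)$. In the Cartesian basis $\mathbf r$ is real and $\beta$ is imaginary. Hence $|\mathbf r-\beta|^2\le0.04(k_\perp^2+q_\perp^2)\le0.04/g_0$. With $\int_k\xi^{-2}\le1/2$ and $\int_kg_0\xi^{-2}\le1/4$, we obtain
$$\|\psi_P\|\le\frac87\Big(\frac\omega{\sqrt2}+0.112\Big)<0.33 .$$

For the same reason, only the imaginary part of $R$ contributes to $\operatorname{Re}\beta^\dagger R\mathbf r$. By the resolvent identity, that part has norm at most $2d\,(8/7\xi)^2$. Using $\int_kg_0/\xi\le\pi/4$ and $\xi\ge1$, the last term of Eq. (E5) is at most
$$0.2\Big[\frac87(1.12)\,\omega\,\frac\pi4+(1.12)^2(0.2)\Big(\frac{64}{49}+\frac87\Big)(0.28)\Big]<0.09 .$$
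The right side of Eq. (E5) is less than $0.20$, again a contradiction.

Therefore $\mu\ge0$, with equality only at $\mathbf q=0,\pm\mathbf e$. This proves Eq. (15). Since $M_*<F_3<F_1\le F_2$, the first dimer for $a=a'$ appears only at $\mathbf q=\pm\mathbf e$.

**Failure near the Weyl point.** Let $\lambda_1^2=\lambda_2^2=\gamma\to1$. Equations (11) and (12) give $F_1\simeq-\pi/(8\sqrt{1-\gamma})$, so eventually $F_3<F_1<M_*$.

At $\mathbf q=0$, the p-wave state $\psi=H^{-1}|-\rangle$ is square integrable. By Eq. (A1),
$$\int_k\psi^\dagger S_3\psi=-\int_k\Big(\frac1{\xi^2}+\frac{gu_\perp^2}{\xi^3}\Big)<0 .$$
Using $\psi$ as a trial state at momentum $q\mathbf e$ gives
$$F_{--}(q\mathbf e)\le F_1+q^2\|\psi\|^2+2q\int_k\psi^\dagger S_3\psi ,$$
which is less than $F_1$ for small $q>0$. Choose $1/a$ slightly below $F_1$ and $1/a'<F_3$. A dimer then exists at momentum $2q\mathbf e$, but none exists at any threshold momentum.
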